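\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Pr{\mathbf{Pr}}
\def\E{\mathbf{E}}
\def\whp{\textbf{whp}}
\def\e{\varepsilon}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\bd{\mathbf{d}}
\def\one{\mathbf{1}}

\title{Exact thresholds and hitting times for rainbow Hamilton cycles in random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell$-Hamilton cycle in a $k$-uniform hypergraph of order $n$ has $m=n/(k-\ell)$ edges. We color a random hypergraph randomly with $r$ colors and determine when a rainbow $\ell$-Hamilton cycle appears, for all $k>\ell\ge1$ and all $r\ge m$.

For $\ell\ge2$ such a cycle exists with high probability as soon as the expected number of them tends to infinity, and we find the limiting distribution of their number in the critical window. For $\ell=1$ we prove a hitting time theorem: with high probability the cycle appears at the first moment when $m$ colors are present and the minimum degree is at least one (at least two if $k=2$). These results sharpen both theorems of Dudek, English and Frieze. The case $k=2$ solves a problem posed by Frieze.
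\end{abstract}

\section{Introduction}

Fix integers $k>\ell\ge1$, put $s=k-\ell$, and let $n=sm$. Place $n$ vertices around a circle and take the $m$ intervals of $k$ vertices that begin at every $s$th vertex. The resulting $k$-uniform hypergraph is an \emph{$\ell$-Hamilton cycle}. It is called \emph{tight} if $\ell=k-1$ and \emph{loose} if $\ell=1$. For $k=2$ it is an ordinary Hamilton cycle. Let $t\in\{0,\dots,s-1\}$ be the remainder of $k$ modulo $s$, and put $\lambda=t!\,(s-t)!$. The cycle has $2m\lambda^m$ automorphisms when $n$ is large, so the family $\cC$ of all $\ell$-Hamilton cycles on $[n]$ has size $n!/(2m\lambda^m)$.

We write $H^{(k)}_{n,p}$ for the hypergraph on $[n]$ in which the $k$-sets are edges independently with probability $p$. An event holds \emph{with high probability} (\whp) if its probability tends to one.

For $\ell\ge2$, following work of Dudek and Frieze~\cite{DF}, Narayanan and Schacht~\cite{NS} showed that $\lambda e^s/n^s$ is the sharp threshold for an $\ell$-Hamilton cycle in $H^{(k)}_{n,p}$. Chin refined this as follows.

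\begin{theorem}[\cite{Chin}]\label{thm:chin}
Let $k>\ell\ge2$ and let $X$ count the $\ell$-Hamilton cycles in $H^{(k)}_{n,p}$. Suppose that $p=(c+o(1))\lambda e^s/n^s$ for a constant $c$ and that $\E(X)\to\infty$. Then $X/\E(X)$ converges in distribution to a random variable $W_c$. If $\ell\ge3$, then $W_c=1$. If $\ell=2$, then $W_c$ is lognormal with mean one, and its law depends only on $k$ and $c$.
\end{theorem}

\noindent
Loose cycles are governed by the minimum degree instead. For $k\ge3$, Frieze and P\'erez-Gim\'enez~\cite{FP} found the sharp threshold $(k-1)!(\log n)/n^{k-1}$. Recently Le\'on and Liu~\cite{LL} proved that \whp\ a loose Hamilton cycle appears when the last isolated vertex disappears. (Their paper treats $k=3$ and comes with a formal proof for all $k\ge3$.) Both works build on Kahn's solution of Shamir's problem~\cite{K1,K2}.

Now give the edges of $H^{(k)}_{n,p}$ independent uniform colors from $[r]$ and call the result $H^{(k)}_{n,p,r}$. A cycle is \emph{rainbow} if no two of its edges have the same color, which requires $r\ge m$. Dudek, English and Frieze proved the following.

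\begin{theorem}[\cite{DEF}]\label{thm:def}
Let $r=cn\ge m$ with $c$ constant, and fix $\e>0$. Each of the following conditions implies that \whp\ $H^{(k)}_{n,p,r}$ has a rainbow $\ell$-Hamilton cycle:
\begin{enumerate}[(i)]
\item $\ell\ge3$ and $pn^s$ exceeds a large constant depending on $k$;
\item $\ell=2$ and $pn^s\to\infty$;
\item $\ell=k-1\ge3$ and $pn\ge(1+\e)(1-1/c)^{c-1}e^2$, where $0^0=1$;
\item $\ell=1$, $k\ge3$, $r=m$ and $pn^{k-1}/\log n\to\infty$.
\end{enumerate}
The constant in (iii) is best possible.
\end{theorem}

\noindent
The rainbow threshold theorem of Bell, Frieze and Marbach~\cite{BFM} shows that in (iv) it is enough for $pn^{k-1}/\log n$ to exceed a large constant. For graphs, Ferber and Krivelevich~\cite{FK}, improving on Frieze and Loh~\cite{FL}, showed that $(1+o(1))n$ colors suffice at the usual Hamiltonicity threshold. With exactly $n$ colors, Bal and Frieze~\cite{BF} and Ferber~\cite{Fer} showed that $p\ge K(\log n)/n$ suffices for a large constant $K$. Frieze~\cite{Fbib} asked whether, with $cn\ge n$ colors, the random graph process \whp\ has a rainbow Hamilton cycle as soon as it has minimum degree two and $n$ distinct colors.

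Our first result concerns $\ell\ge2$. Let $Y$ count the rainbow $\ell$-Hamilton cycles in $H^{(k)}_{n,p,r}$. With $(r)_m=r(r-1)\cdots(r-m+1)$, define
\[
\rho=\left(\frac{(r)_m}{r^m}\right)^{1/m}\in[1/e,1]
\qquad\text{and}\qquad
\mu=\E(Y)=\frac{n!}{2m\lambda^m}(\rho p)^m .
\]

\begin{theorem}\label{thm1}
Fix $k>\ell\ge2$ and let $r=r(n)\ge m$.
\begin{enumerate}[(i)]
\item If $\mu\to0$, then \whp\ $Y=0$. If $\mu\to\infty$, then \whp\ $Y>0$.
\item Suppose that $\mu\to\nu\in(0,\infty)$ and $\rho\to\rho_0$, and let $W=W_{1/\rho_0}$. Then for each fixed $j\ge0$,
\[
\Pr(Y=j)\to\E\left(e^{-\nu W}(\nu W)^j/j!\right).
\]
In particular, $Y$ is asymptotically Poisson when $\ell\ge3$.
\end{enumerate}
\end{theorem}

\noindent
So the sharp threshold is $\lambda e^s/(\rho n^s)$, which for $r=m$ is asymptotic to $\lambda e^{s+1}/n^s$. For instance, the value $e^2/n$ for tight cycles with $n$ colors remains correct when $k=3$. Moreover, the transition has relative width of order $1/n$. Indeed, let $p_*$ solve $\mu=1$. At $p=(1+y/m)p_*$ the probability of a rainbow cycle tends to $1-\E(\exp(-e^yW))$.

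Our second and main result concerns $\ell=1$. In the \emph{colored process} the $k$-subsets of $[n]$ are added in a uniformly random order, and each gets an independent uniform color from $[r]$. Put $\kappa=2$ if $k=2$ and $\kappa=1$ if $k\ge3$.

\begin{theorem}\label{thm2}
Fix $k\ge2$, let $n=(k-1)m$, and let $r=r(n)\ge m$. Then \whp\ the colored process contains a rainbow loose Hamilton cycle at the first step at which it has minimum degree at least $\kappa$ and at least $m$ distinct colors.
\end{theorem}

\noindent
Both conditions are clearly necessary, and the case $k=2$ answers Frieze's question. The degree condition is reached after $(1+o(1))(n/k)\log n$ steps. When $r=m$ it takes longer to collect the colors, and the coupon collector limit law gives the following.

\begin{corollary}
Fix $k\ge2$ and a real number $y$. Let $n=(k-1)m$ and $p=m(\log m+y)/\binom nk$. Then the probability that $H^{(k)}_{n,p,m}$ has a rainbow loose Hamilton cycle tends to $e^{-e^{-y}}$.
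\end{corollary}

\noindent
Thus the sharp threshold in Theorem~\ref{thm:def}(iv) is $\frac{k!}{k-1}(\log n)/n^{k-1}$, which is $k/(k-1)$ times the uncolored threshold.

We prove Theorem~\ref{thm1} by showing that $Y/\mu$ is close to $X/\E(X)$ and applying Theorem~\ref{thm:chin}. The proof of Theorem~\ref{thm2} uses none of the Hamiltonicity results above. It reduces the problem to one about perfect matchings, which we treat by the method of Johansson, Kahn and Vu~\cite{JKV} and Kahn~\cite{K1}. A second moment argument over a random relabeling then finds a matching that forms a single cycle.

\medskip
\noindent\textbf{Notation:} Logarithms are natural, $a\approx b$ means $a/b\to1$, and $N^{-\omega(1)}$ denotes a quantity that is $O(N^{-K})$ for every fixed $K$. We assume throughout that $n$ is large.

\section{Proof of Theorem~\ref{thm1}}

Define $q$ by $|\cC|q^m=1$. Stirling's formula gives $q\approx\lambda(e/n)^s$ and $q\ge\lambda(e/n)^s$. Fix $C\in\cC$ together with a cyclic order of the vertices that defines it. Let $C'$ be uniform in $\cC$ and let $B$ be the number of edges common to $C$ and $C'$. We need the following form of the overlap estimates of~\cite{NS,Chin}.

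\begin{lemma}\label{lem:overlap}
We have $\E(q^{-B}\one_{1\le B<m})=O(1)$ and $\E(q^{-B}\one_{\log^2n\le B<m})=O(n^{-1/2})$.
\end{lemma}

\begin{proof}
For a nonempty proper subset $F$ of the edges of $C$, put $z(F)=q^{-|F|}\Pr(F\subseteq C')$. It suffices to sum $z(F)$ over the relevant possible values $F$ of $C\cap C'$. A \emph{run} of $F$ is a maximal sequence of consecutive edges of $C$ lying in $F$. Suppose that $F$ has $b$ edges, $v$ vertices, $a$ runs and $c$ components.

We first count embeddings of $F$ into $C$. Two edges of a cycle share exactly $\ell$ vertices only if they are consecutive. So the images of the edges of a run are determined by the image of one edge and a direction. There are at most $2m$ choices for the first run of a component, and $O(1)$ choices for a run that meets one already placed. Once the edges of a run of length $j$ are placed, its vertices can be mapped in $O(\lambda^j)$ ways. This is because, away from the two ends, the classes of vertices lying in the same edges have sizes $t$ and $s-t$ alternately. Hence, for a constant $A=A(k)\ge1$,
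\begin{equation}\label{eq:z}
z(F)\le \frac{m^cA^a(\lambda/q)^b}{(n)_v}.
\end{equation}

\medskip
\noindent\textbf{Case 1:} every two consecutive vertices of $C$ lie in a common edge of $F$.
\medskip

Here $c=1$, $v=n$ and $a\le m-b$, so \eqref{eq:z} gives $z(F)\le(Aq)^{m-b}$. If $s\ge2$, the total is at most $(1+Aq)^m-1=O(1/n)$.

Let $s=1$. A run with at least $k$ edges determines the order of its vertices in any tight cycle containing it. So if all runs are this long, then $F\subseteq C'$ forces $C'=C$, and $F$ is not a possible value of $C\cap C'$. Every other $F$ omits two edges at distance at most $k$ along $C$. The total is therefore at most $km(Aq)^2(1+Aq)^m=O(1/n)$.

\medskip
\noindent\textbf{Case 2:} the remaining $F$.
\medskip

Now each component spans an interval of vertices and arises from a sequence of consecutive edges by deleting some inner edges. If $g$ edges are deleted in all, then $v=s(b+g)+\ell c$ and $a\le c+g$. Put $f(v)=(n/e)^v/(n)_v$. Since $\ell\ge2$, \eqref{eq:z} gives
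\[
z(F)\le f(v)\,m^cA^{c+g}(e/n)^{sg+\ell c}\le f(v)(A'/n)^{c+g}
\]
for a constant $A'$. Summing over the deleted edges costs a factor of at most $(1+A'/n)^m=O(1)$.

Put $u=n-v$ and $j=\min\{u,v\}$. The intervals are determined by their first vertices together with either their lengths or the lengths of the gaps between them. So they can be chosen in at most $\frac{n^c}{c!}\binom{j+c}{c}\le\frac{(11n)^c}{c!}1.1^j$ ways. Also, by Stirling's formula,
\[
f(v)=O\left(\sqrt{(u+1)/n}\right)(u/n)^u,\qquad\text{and}\qquad (u/n)^u\le e^{-uv/n}\le e^{-j/2}.
\]
After summing over $c$, the sets $F$ with $v$ vertices contribute $O(\sqrt{(u+1)/n}\,e^{-j/3})$. The sum of this over all $v$ is $O(1)$, and its sum over $v\ge\log^2n$ is $O(n^{-1/2})$. As $v\ge b$, the lemma follows.
\end{proof}

Two cycles with $b$ common edges are both rainbow with probability $\rho^{2m}\beta_b$, where $\beta_b=r^b/(r)_b$. The factors $1-i/r$ decrease with $i$, so $\beta_b\le\rho^{-b}$. Suppose that $\mu\ge1$. Then $\rho p=\mu^{1/m}q\ge q$, and hence $p^{-b}\le p^{-b}\beta_b\le q^{-b}$. Given the uncolored hypergraph, the expectation of $Y$ is $\rho^mX$. Therefore
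\begin{equation}\label{eq:L2}
\E\left(\left(\frac Y\mu-\frac X{\E(X)}\right)^2\right)
=\E\left(p^{-B}(\beta_B-1)\right)
\le O\left(\frac{\log^4n}{n}\right)+O(n^{-1/2})+\frac1\mu .
\end{equation}
The three terms come from $B<\log^2n$, from $\log^2n\le B<m$ and from $B=m$. We used Lemma~\ref{lem:overlap} in the first two ranges, and $\beta_B-1=O(B^2/n)$ in the first. By \eqref{eq:L2} and Theorem~\ref{thm:chin},
\begin{equation}\label{eq:limit}
Y/\mu\to W_{1/\rho_0}\text{ in distribution, whenever $\mu\to\infty$, $\mu\le n$ and $\rho\to\rho_0$.}
\end{equation}

\medskip
\noindent\textbf{Part (i)}
\medskip

The first assertion is Markov's inequality. For the second, monotonicity in $p$ lets us assume that $\mu\le n$. Every subsequence has a further subsequence along which $\rho$ converges. Since $W_{1/\rho_0}>0$ almost surely, \eqref{eq:limit} gives $\Pr(Y=0)\to0$.

\medskip
\noindent\textbf{Part (ii)}
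\medskip

We use subsampling, as Chin~\cite{Chin} does in the uncolored case. Let $p'=n^{1/(10m)}p$, and let $Y'$ count the rainbow cycles in $H'=H^{(k)}_{n,p',r}$. Then $\E(Y')=n^{1/10}\mu$, so $n^{-1/10}Y'\to\nu W$ in distribution by \eqref{eq:limit}. By Lemma~\ref{lem:overlap}, the expected number of pairs of distinct rainbow cycles in $H'$ with at least $\log^2n$ common edges is $O(n^{1/5-1/2})$. So \whp\ at most $n^{1/2}$ edges lie in more than one rainbow cycle. Fix such an $H'$.

We obtain $H^{(k)}_{n,p,r}$ by deleting each edge independently with probability $1-p/p'=O((\log n)/n)$. With probability $1-o(1)$ all the shared edges survive. Given this, the $Y'$ cycles survive independently, each with probability $(1+o(1))n^{-1/10}$. The Poisson limit theorem completes the proof.\qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:loose}

As in~\cite{FL,DEF}, we treat the color of an edge as one more vertex. We will cover a small exceptional set by short paths, as in~\cite{K1,LL}, and then find the following random hypergraph among the remaining vertices and colors. A non-partite version of it is used in~\cite{FP}.

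Let $V_1,\dots,V_h$ be disjoint sets of size $N$, and call the elements of $V_1\times\dots\times V_h$ \emph{tuples}. In $\Gamma_d$ every vertex \emph{owns} $d$ edges. Each is a uniformly random tuple containing that vertex, and all choices are independent. A perfect matching $M$ induces a bijection $\pi_M:V_1\to V_2$. Given a bijection $\sigma:V_2\to V_1$, we call $M$ \emph{cyclic} if $\sigma\pi_M$ is a cycle of length $N$.

\begin{theorem}\label{thm:out}
Fix $h\ge2$ and $\e>0$, and let $d\ge\e\log N$. For any given $\sigma$, \whp\ $\Gamma_d$ has a cyclic perfect matching.
\end{theorem}

\noindent
This is proved in Appendix~\ref{app:A}.

\medskip
\noindent\textbf{Step 1: a model with independent entries}
\medskip

Put $r'=\min\{r,\,m+\lfloor n/\log n\rfloor\}$, and say that colors are \emph{scarce} if $r=r'$. Form $r'$ disjoint sets of $\lfloor r/r'\rfloor$ colors and merge each set into one \emph{main} color. Fewer than $r'$ other colors remain. A cycle that is rainbow after merging was rainbow before, so we work with the merged colors. Each color now has probability at most $1/r'$, and the main colors have equal probabilities of at least $1/(2r')$. In the scarce case nothing has changed and all colors are main.

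Let
\[
t_0=0.01\,\frac nk\log n,\qquad t_1=0.99\,\frac nk\log n,\qquad t_2=3n\log n.
\]
A \emph{token} is a sequence $(v_1,\dots,v_k,c)$ of $k$ uniform vertices and a random color, all independent. Independent tokens arrive at the points of a Poisson process of rate one on $[0,t_2]$. If we discard the tokens that repeat a vertex and those whose vertex set has occurred before, we obtain an initial segment of the colored process.

Let $\tau$ be the first time in $[t_1,t_2]$ at which every vertex lies in at least $\kappa$ tokens and, in the scarce case, at least $m$ colors have appeared. Put $\tau=t_2$ if there is no such time. Standard first and second moment estimates show that \whp\ some vertex lies in no token at time $t_1$, and that the conditions are met before $t_2$. In particular, \whp\ $\tau$ is no later than the hitting time in Theorem~\ref{thm2}. We will prove that
\begin{equation}\label{eq:goal}
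\text{\whp\ the tokens present at time $\tau$ contain a rainbow loose Hamilton cycle.}
\end{equation}
For $k\ge3$ this proves the theorem, since the expected number of repeated $k$-sets is $O(t_2^2/n^k)=o(1)$. Repeated pairs do occur when $k=2$, and we remove them in Appendix~\ref{app:B}.

\medskip
\noindent\textbf{Step 2: covering the exceptional vertices and colors}
\medskip

An \emph{object} is a vertex or a color. All vertices are \emph{essential}, and so are all colors in the scarce case. Partition $[n]$ into \emph{groups} $A_1,\dots,A_{k-1}$ of size $m$, and let the group $A_k$ consist of the main colors.

A token is \emph{early} if it arrives by time $t_0$. In each early token with a main color, mark one of the $k+1$ positions uniformly at random and call the entry there its \emph{owner}. The \emph{type} of this token records the marked position, the owner, and the group of the entry in each other position. Each vertex or main color is the owner in $O(1)$ possible types. The number of tokens of each type is Poisson with mean at least $2\gamma\log n$, for a constant $\gamma=\gamma(k)\in(0,1)$.

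Call a vertex or main color \emph{bad} if one of its types occurs fewer than $\gamma\log n$ times. All other objects are \emph{good}. By the Chernoff bound an object is bad with probability $O(n^{-\gamma/4})$. So \whp\ the set $B$ of bad objects satisfies
\begin{equation}\label{eq:B}
|B|\le n^{1-\gamma/5}.
\end{equation}

Below, a loose path comes with two distinct \emph{ends}. These are a vertex of its first edge and a vertex of its last edge, each lying in only one edge of the path.

\begin{lemma}\label{lem:forest}
There is \whp\ a set $F$ of at most $2|B|$ tokens, each present at time $\tau$ and each containing a bad object, such that:
\begin{enumerate}[(a)]
\item $F$ is rainbow and forms vertex-disjoint loose paths whose ends are good;
\item $F$ covers every bad vertex and, in the scarce case, every bad color that has appeared by time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
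For $b\in B$, let $T_b$ be the set of tokens that contain $b$ and arrive in $(t_0,t_1]$. A token of $T_b$ is \emph{clean} if its other $k$ entries are distinct good objects, none of which lies in another token containing a bad object. We first show that \whp\ every $T_b$ has at most $2K_0$ tokens that are not clean, where $K_0=\lceil12/\gamma\rceil$.

Condition on the early tokens and their marks, assume \eqref{eq:B}, and fix $b\in B$. Expose all tokens outside $T_b$, the size of $T_b$, and the first position of $b$ in each token of $T_b$. Then expose the remaining entries one at a time. Stop if some object is seen in more than $\log^2n$ tokens; \whp\ there is no such object at all. Call an exposed entry a \emph{collision} if it is bad or has already been seen in a token containing a bad object. We expose at most $k\log^2n$ entries, and each is a collision with conditional probability $O(|B|(\log^2n)/n)\le n^{-\gamma/6}$. So the probability of $K_0$ collisions is at most $(kn^{-\gamma/6}\log^2n)^{K_0}=o(1/n)$. A token that is not clean contains either a collision or the first occurrence of an object that later collides. The union bound over $b$ gives the assertion.

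Put $K=2K_0+2$, and call an essential object \emph{tiny} if it lies in fewer than $K$ tokens arriving in $(t_0,t_1]$. So \whp\ every essential bad object that is not tiny has two clean tokens. Fix $i$ vertices and $j$ essential colors, where $1\le i+j\le3$. The number of tokens in $(t_0,t_1]$ that contain at least one of them is Poisson with mean $(0.98+o(1))(i+j(k-1)/k)\log n$. Hence they are all tiny with probability at most
\begin{equation}\label{eq:tiny}
n^{-0.98(i+j(k-1)/k)+o(1)}.
\end{equation}
Since arrivals are Poisson, this bound remains valid given the presence of any specified tokens.

Say that two tokens are adjacent if they share an object. The expected number of tokens with a repeated vertex, and of pairs of tokens sharing two objects, is $O(\log^2n)$. The expected number of connected sets of at most three tokens is $O(n\log^3n)$. So \eqref{eq:tiny} and the first moment method show that \whp:
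\begin{itemize}
\item a token containing a tiny object has no repeated vertex and shares at most one object with any other token;
\item a connected set of at most three tokens contains at most one tiny object, except that for $k=2$ its tiny objects may be exactly two colors.
\end{itemize}
For the second statement, note that any violation involves at most three tiny objects with $i+j(k-1)/k\ge4/3$.

Among the tokens present at time $\tau$, choose $\kappa$ at each tiny bad vertex, and one at each tiny bad color that has appeared. Tokens chosen for different objects are distinct. They also share no object, except that for $k=2$ a token chosen for a color may share a vertex with one other such token. When $k=2$, the two tokens chosen for a vertex share only that vertex. Thus the chosen tokens are rainbow and form disjoint loose paths with one or two edges. We can take the ends of these paths to be vertices that are not tiny.

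Now extend the paths by one clean token at each bad end. At each bad vertex that is still uncovered, add a path formed by two clean tokens. In the scarce case, add one clean token at each unused bad color that is not tiny. The other entries of a clean token are good and occur in no other chosen token. So the resulting set satisfies (a) and (b), and we have chosen at most two tokens for each bad object.
\end{proof}

\medskip
\noindent\textbf{Step 3: completing the cycle}
\medskip

Call a token \emph{hidden} if it is early, has a main color, and contains no bad object. Reveal all arrival times, all types, and all tokens that are not hidden. The types determine $B$. Hence, given what is revealed, the unmarked entries of the hidden tokens are independent, and each is uniform among the good objects of its prescribed group.

Given only the types, and assuming \eqref{eq:B}, the tokens with good owners are hidden independently with probability $1-o(1)$. So a type with a good owner has fewer than $L=\lfloor(\gamma/2)\log n\rfloor$ hidden tokens with probability $n^{-\omega(1)}$. We may assume that this happens for no such type.

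Every good essential object owns at least two early tokens, and all tokens containing bad objects are revealed. So the revealed information determines $\tau$ and the sets $F$ that satisfy Lemma~\ref{lem:forest}. Condition on this information and fix such a set $F$. Suppose that it forms $g$ paths, orient each of them, and put $N=m-|F|\approx m$.

There are $(k-1)N-g$ uncovered vertices, and all are good. Partition them into a set $J$ of size $N-g$ and sets $V_3,\dots,V_k$ of size $N$, so that $|J\triangle A_1|=o(n)$ and $|V_j\triangle A_{j-1}|=o(n)$. Let $V_1$ consist of $J$ and the final ends of the paths. Let $V_2$ consist of $J$ and the initial ends. We regard $V_1$ and $V_2$ as disjoint copies of these sets. Define $\sigma:V_2\to V_1$ to fix $J$ and to send the initial end of each path to its final end.

Let $V_{k+1}$ be a set of $N$ good main colors not used by $F$. In the scarce case such a set exists because $m$ colors have appeared and $F$ uses all the bad ones among them. Otherwise it exists because $r'-|B|\ge m$.

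Call $A_1$ the \emph{home group} of position $1$, and $A_{j-1}$ the home group of position $j\ge2$. Each $V_j$ differs from its home group in $o(n)$ elements. Say that a token \emph{fits} if it lies in $V_1\times\dots\times V_{k+1}$.

For each $j$ and each $x\in V_j$, form $L$ disjoint \emph{bundles}. A bundle consists of one hidden token of each type that has marked position $j$ and owner $x$. Scan a bundle, leaving until last the type whose unmarked positions all have their home groups, and output the first token that fits, if any. Each token before the last fits with probability $o(1)$. Moreover, each of the $N^k$ tuples with $j$th entry $x$ equals the token of the corresponding type with probability $(1+o(1))N^{-k}$. So each such tuple is output with probability $(1+o(1))N^{-k}$, uniformly.

By rejecting outputs with suitable probabilities $o(1)$, we make these $N^k$ probabilities exactly equal. Then each bundle independently succeeds with probability $1-o(1)$, and on success it outputs a uniform tuple with $j$th entry $x$. With probability $1-n^{-\omega(1)}$, at least $d=\lfloor L/2\rfloor$ bundles succeed for every $j$ and $x$. Given which bundles succeed, the first $d$ outputs for each $j$ and $x$ are distributed as $\Gamma_d$ with $h=k+1$.

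By Theorem~\ref{thm:out}, \whp\ these outputs contain a cyclic perfect matching. Traverse each token of the matching from its first entry to its second, and each path of $F$ along its orientation. This gives a single loose cycle through all the vertices. It is rainbow, and all its tokens are present at time $\tau$. This proves \eqref{eq:goal}.\qed

\appendix

\section{Finding a cyclic perfect matching}\label{app:A}

Here we prove Theorem~\ref{thm:out}. Lemmas~\ref{lem:entropy}--\ref{lem:max} adapt Kahn's entropy, resampling and switching arguments~\cite{K1} to our model; see also~\cite{FP,LL}. Lemma~\ref{lem:rich} is a weighted form of the deletion argument of~\cite{JKV}.

For a vector $\bd=(d_v)$, define $\Gamma_{\bd}$ like $\Gamma_d$, except that $v$ owns $d_v$ edges. Edges are labeled, so equal tuples may occur as different edges. Each edge $e$ has a prescribed weight $a_e>0$ that depends only on its owner. The weight of a matching is the product of the weights of its edges. Let $\Phi(G)$ be the total weight of the perfect matchings of $G$. For a tuple $U$, put $w_G(U)=\Phi(G-U)$, where $G-U$ is obtained by deleting the vertices of $U$. A perfect matching drawn with probability proportional to its weight contains $e$ with probability
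\begin{equation}\label{eq:marginal}
p_e=a_ew_G(e)/\Phi(G).
\end{equation}

Let $d\ge\e\log N$, $D=hd$ and $\delta=(\log N)^{-1/2}$. For a constant $A$, call $G$ \emph{$A$-rich} if:
\begin{enumerate}[(R1)]
\item every vertex owns $(1\pm A\delta)d$ edges, and every edge has weight $(1\pm A\delta)/D$;
\item any two vertices lie in at most $A\delta d$ common edges;
\item $\log\Phi(G)\ge-(h-1+A\delta)N$.
\end{enumerate}
If $G$ is $A$-rich and $w_G(U)\ge\Phi(G)/N$, then $G-U$ is $A'$-rich for some $A'=A'(A,h)$. Indeed, by (R2) each remaining vertex loses at most $hA\delta d$ edges. The next three lemmas hold for every fixed $A$, uniformly in $d$, $\bd$ and the weights, so we simply say \emph{rich}.

\begin{lemma}\label{lem:entropy}
Let $G$ be rich and let $\cM$ be a family of perfect matchings of total weight at least $\Phi(G)/N$. Draw $M$ from $\cM$ with probability proportional to its weight. Then
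\[
\sum_e\left|\Pr(e\in M)-1/D\right|=o(N).
\]
\end{lemma}

\begin{proof}
Each value of $M$ has probability at most $N((1+A\delta)/D)^N/\Phi(G)$. So the entropy of $M$ satisfies
\begin{equation}\label{eq:Hlow}
H(M)\ge N(\log D-(h-1)-o(1)).
\end{equation}
Let $S$ be the set of edges with $\Pr(e\in M)>1/D$, and write $|S|=\beta DN$, so that $\beta\le1$. Fix $\eta\in(0,1)$. Put $b(e)=1+\eta$ for $e\in S$ and $b(e)=1$ otherwise, and extend $b$ additively to sets of edges.

We bound $H(M)$ by revealing $M$ in a random order, as in~\cite{CK}. Give the vertices $v\in V_1$ independent uniform labels $x_v\in[0,1]$. Reveal the edges $e_v\in M$ containing them in decreasing order of label. Let $R_v$ be the set of edges at $v$ that miss all edges revealed before $e_v$. The chain rule and Gibbs' inequality, applied with the distribution $b(e)/b(R_v)$ on $R_v$, give
\[
H(M)\le\sum_{v\in V_1}\E(\log b(R_v))-\E(|M\cap S|)\log(1+\eta).
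\]
Fix $M$. By (R2), all but $O(\delta DN)$ edges of $G$ meet $h$ different edges of $M$. Given $x_v=x$, such an edge at $v$ lies in $R_v$ with probability $x^{h-1}$. Applying Jensen's inequality over $v$ and the other labels, we get
\begin{align*}
\frac1N\sum_{v\in V_1}\E(\log b(R_v)\mid M)
&\le\log D+\int_0^1\log\left((1+\eta\beta)x^{h-1}+O(\delta)\right)dx\\
&\le\log D+\eta\beta-(h-1)+o(1).
\end{align*}
Comparison with \eqref{eq:Hlow} yields $\E(|M\cap S|)\log(1+\eta)\le(\eta\beta+o(1))N$. Since $\eta$ is arbitrary, $\E(|M\cap S|)-|S|/D=o(N)$. This is the sum of the positive terms $\Pr(e\in M)-1/D$. The sum of all the terms is $O(\delta N)$ by (R1), and the lemma follows.
\end{proof}

Taking $\cM$ to be the family of all perfect matchings and using \eqref{eq:marginal}, we see that in a rich $G$,
\begin{equation}\label{eq:flat}
w_G(e)\approx\Phi(G)\text{ for all but $o(DN)$ edges $e$},\qquad\text{and}\qquad\sum_ep_e^2=o(N).
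\end{equation}
The second assertion holds because $p_e^2\le p_e/D+|p_e-1/D|$. We now pass from edges to arbitrary tuples. Call a tuple $U$ \emph{typical} in $G$ if $\Phi(G)/4\le w_G(U)\le4\Phi(G)$.

\begin{lemma}\label{lem:typical}
Fix $\theta\in(0,1)$. The probability that $\Gamma_{\bd}$ is rich and has at least $\theta N^h$ atypical tuples is $N^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Let $G=\Gamma_{\bd}$ have edges $e_1,e_2,\dots$, and let $e_i'$ be an independent copy of $e_i$ with the same owner. Fix a large constant $K$. Put each label $i$ into a set $T$ independently with probability $K/N$, and obtain $F$ from $G$ by deleting the edges with labels in $T$. For an interval $I$, define
\[
\Delta(I)=\sum_{i\in T}\left(\one_{w_F(e_i)\in I}-\one_{w_F(e_i')\in I}\right).
\]
Let $\mathcal E$ be the event that $|T|\le2KD$ and $\Delta(I)\ge\theta KD/8$ for some $I$. Given $T$ and $F$, the summands are independent, lie in $[-1,1]$ and have mean zero. Since $w_F$ takes at most $N^h$ values, only $N^{2h}$ intervals need be considered. Hoeffding's inequality gives
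\begin{equation}\label{eq:E}
\Pr(\mathcal E)\le N^{2h}\exp(-\theta^2KD/256).
\end{equation}

Now condition instead on a rich $G$ with at least $\theta N^h$ atypical tuples. Put $\Phi=\Phi(G)$, $\zeta=(1-K/N)^{N-1}$ and $I=[\zeta\Phi/2,\,2\zeta\Phi]$. For every tuple $U$ we have $\E(w_F(U))=\zeta w_G(U)$. Suppose that $w_G(U)\ge\Phi/2$, so that $G-U$ is rich. Let $M,M'$ be independent perfect matchings of $G-U$, drawn proportionally to weight. By convexity and \eqref{eq:flat},
\[
\frac{\E(w_F(U)^2)}{\E(w_F(U))^2}=\E\left((1-K/N)^{-|M\cap M'|}\right)\le1+O_K\left(\frac{\E(|M\cap M'|)}N\right)=1+o(1).
\]
So $w_F(U)\approx\zeta w_G(U)$ with probability $1-o(1)$, uniformly over such $U$.

It follows from \eqref{eq:flat} that $\Pr(w_F(e_i)\in I)=1-o(1)$ for all but $o(DN)$ labels $i$. On the other hand, $\Pr(w_F(U)\in I)\le1/2$ for every atypical $U$. This follows from the concentration just proved if $w_G(U)>4\Phi$, and from Markov's inequality if $w_G(U)<\Phi/4$.

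Both $e_i$ and $e_i'$ contain the owner of $e_i$. So $w_F(e_i)$ and $w_F(e_i')$ do not depend on whether $i\in T$. Also, (R1) gives $\sum_i\Pr(e_i'=U)\approx DN^{1-h}$ for every $U$. Therefore
\[
\E(\Delta(I))\ge\frac KN\Big((1-o(1))DN-(1-\theta/2+o(1))DN\Big)=(\theta/2-o(1))KD.
\]
We have $\Delta(I)\le|T|$, and outcomes with $|T|>2KD$ contribute $o(KD)$ to $\E(|T|)$. It follows that $\Pr(\mathcal E\mid G)\ge\theta/8$. Hence the probability in the lemma is at most $8/\theta$ times the bound in \eqref{eq:E}. This suffices, because $D\ge\e\log N$ and $K$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:max}
Let $C=4(10h)^h$. The probability that $G=\Gamma_{\bd}$ is rich and has a tuple $Z$ with $w_G(Z)>C\Phi(G)$ is $N^{-\omega(1)}$.
\end{lemma}

\begin{proof}
We may assume (R1), which is not random. Fix a tuple $Z$ and its vertex $x\in V_j$. Let $\mathcal B$ be the event that $G$ is rich, $w_G(Z)\ge\Phi(G)$, and fewer than $N/2$ vertices $y\in V_j\setminus\{x\}$ satisfy
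\begin{equation}\label{eq:switch}
w_G(Z-x+y)\ge w_G(Z)/(10h).
\end{equation}
We claim that $\Pr(\mathcal B)=N^{-\omega(1)}$.

Fix a small $\theta>0$ and condition on the set of labels of the edges that meet $Z$. Then $G'=G-Z$ is distributed as some $\Gamma_{\bd'}$ with parts of size $N-1$. The edges owned by $x$ always meet $Z$, so they remain uniform and independent of each other and of $G'$. On $\mathcal B$ the hypergraph $G'$ is rich. By Lemma~\ref{lem:typical}, at a cost of $N^{-\omega(1)}$ we may fix a $G'$ in which the proportion of atypical tuples is at most $\theta^2$.

For at least $(1-\theta)(N-1)\ge N/2$ vertices $y\in V_j\setminus\{x\}$, at most a proportion $\theta$ of the tuples of $G'$ containing $y$ are atypical. Fix such a $y$. Call an edge $e$ owned by $x$ \emph{useful} if $e\cap Z=\{x\}$ and $e-x+y$ is typical in $G'$. These edges are useful independently, each with probability at least $1-2\theta$. So at least half of them are useful, except with probability at most $2^{d_x}(2\theta)^{d_x/2}=(8\theta)^{d_x/2}$. In that case, since $\Phi(G')=w_G(Z)$,
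\[
w_G(Z-x+y)\ge\sum_{e\text{ useful}}a_ew_{G'}(e-x+y)\ge(1-o(1))\frac d{2D}\cdot\frac{w_G(Z)}4,
\]
which gives \eqref{eq:switch}. Thus $\Pr(\mathcal B)\le N^{-\omega(1)}+N(8\theta)^{d/3}$. As $\theta$ is arbitrary, the claim follows.

Suppose now that $G$ is rich, that $\mathcal B$ occurs for no pair $(Z,x)$, and that $w_G(Z)>C\Phi(G)$ for some $Z$. Replace the $h$ vertices of $Z$ one after another, using \eqref{eq:switch}. This produces at least $(N/2)^h$ tuples $U$ with $w_G(U)>4\Phi(G)$. By Lemma~\ref{lem:typical}, this has probability $N^{-\omega(1)}$.
\end{proof}

\begin{lemma}\label{lem:rich}
Let $d_0=\lceil\e\log N\rceil$ and give every edge of $\Gamma_{d_0}$ weight $1/(hd_0)$. Then \whp\ $\Gamma_{d_0}$ is $1$-rich, with $d=d_0$.
\end{lemma}

\begin{proof}
Start with $\Gamma_d$ for $d=N^{h+1}$. In round $d$, for $d=N^{h+1},\dots,d_0+1$, visit the $hN$ vertices in a fixed order. At each vertex delete a uniformly random one of the $d$ edges that it owns. At all times an edge owned by $v$ has weight $1/(hd_v)$, where $d_v$ is the number of edges that $v$ currently owns. Each of the $N^{O(1)}$ hypergraphs in this sequence is distributed as some $\Gamma_{\bd}$ and satisfies (R1) with $A=1$ and $d=\max_vd_v$.

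The number of edges containing two given vertices is a sum of independent indicators with mean at most $hd/N$. It exceeds $\delta d$ with probability at most $(eh/(\delta N))^{\delta d}=N^{-\omega(1)}$. Together with Lemma~\ref{lem:max}, this shows that \whp
\begin{equation}\label{eq:all}
\text{at every stage (R2) holds, and (R3) implies $\max_Uw_G(U)\le C\Phi(G)$.}
\end{equation}

Initially each tuple occurs $hN^2$ times in expectation. By the Chernoff bound, \whp\ the copies of every tuple have total weight at least $(1-N^{-1/2})N^{1-h}$. There are $(N!)^{h-1}\ge(N/e)^{(h-1)N}$ partitions of the vertices into tuples. So \whp\ initially $\log\Phi\ge-(h-1)N-O(\sqrt N)$.

Stop the sequence as soon as (R3) fails or $\max_Uw_G(U)>C\Phi(G)$. Consider a step at $v$ in round $d$ before stopping. Deleting $e$ and reweighting multiplies $\Phi$ by $1+\xi$, where
\[
\xi=\frac1{d-1}\Big(\sum_{f\text{ owned by }v}p_f-dp_e\Big).
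\]
Given the past, $\xi$ has mean zero, and $|\xi|=O(1/d)$ by \eqref{eq:marginal}. Hence the sum of $\xi^2$ over all steps taken is at most $O(N\sum_{d>d_0}d^{-2})=O(N/\log N)$. The sum of the $\xi$ is a stopped martingale, so by Chebyshev's inequality it is \whp\ at least $-\sqrt N$. Since $\log(1+\xi)\ge\xi-\xi^2$, \whp\ the last hypergraph reached satisfies
\[
\log\Phi\ge-(h-1)N-O(N/\log N).
\]
So it satisfies (R3), and by \eqref{eq:all} it meets neither stopping condition. Thus \whp\ the sequence reaches $\Gamma_{d_0}$, and this hypergraph is $1$-rich.
\end{proof}

It remains to make the matching cyclic. We use a formula of Boccara~\cite{Boc}: a permutation $\phi$ of $N$ points with cycle lengths $l_1,l_2,\dots$ is an ordered product of two $N$-cycles in exactly
\begin{equation}\label{eq:boccara}
(N-1)!\int_0^1\prod_i\left(x^{l_i}-(x-1)^{l_i}\right)dx
\end{equation}
ways. (By Frobenius' formula the count is $\frac{(N-1)!}N\sum_j\chi_j(\phi)/\binom{N-1}j$, where the hook characters $\chi_j$ satisfy $(1+z)\sum_j\chi_j(\phi)z^j=\prod_i(1-(-z)^{l_i})$. The beta integral turns this into \eqref{eq:boccara}.)

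A fixed point contributes the factor $1$ to the integrand. A cycle of length $l\ge2$ contributes a factor of absolute value at most $(x^2+(1-x)^2)^{l/2}\le e^{-lx(1-x)}$. So if $\phi$ has at most $N/2$ fixed points, the integral is at most $2\int_0^{1/2}e^{-Nx/4}dx\le8/N$.

\begin{proof}[Proof of Theorem~\ref{thm:out}]
The law of $\Gamma_{d_0}$ is invariant under permutations of $V_2$. So the probability that it has a cyclic perfect matching is unchanged if we take $\sigma$ uniformly at random, independently of $\Gamma_{d_0}$. Fix a $1$-rich outcome $G$, and let $Q=Q(\sigma)$ be the proportion of its perfect matchings that are cyclic. Then $\E(Q)=1/N$.

Call two perfect matchings $M,M'$ \emph{close} if $\pi_M$ and $\pi_{M'}$ agree at more than $N/2$ points. Fix $M$. By (R2), only $o(DN)$ edges contain a pair $\{v,\pi_M(v)\}$, and every matching close to $M$ uses more than $N/2$ of them. By Lemma~\ref{lem:entropy}, the proportion of matchings that are close to $M$ is therefore less than $1/N$.

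Two close matchings are both cyclic with probability at most $1/N$. For any other pair, \eqref{eq:boccara} with $\phi=\pi_M^{-1}\pi_{M'}=(\sigma\pi_M)^{-1}(\sigma\pi_{M'})$ bounds this probability by $8/N^2$. So $\E(Q^2)\le9/N^2$, and $\Pr(Q>0)\ge\E(Q)^2/\E(Q^2)\ge1/9$.

By Lemma~\ref{lem:rich}, $\Gamma_{\lceil\e\log N\rceil}$ thus has a cyclic perfect matching with probability at least $1/9-o(1)$, for every fixed $\e>0$ and every given $\sigma$. Finally, for each fixed $j$, the hypergraph $\Gamma_d$ contains $j$ independent copies of $\Gamma_{\lceil(\e/(2j))\log N\rceil}$. So it fails with probability at most $(8/9)^j+o(1)$, and $j$ is arbitrary.
\end{proof}

\section{Removing repeated edges when $k=2$}\label{app:B}

We return to the setting of Section~\ref{sec:loose} with $k=2$. A Hamilton cycle uses at most one token on each pair of vertices. This lets us trade repeated pairs for a few new random edges, by a replacement argument in the spirit of McDiarmid~\cite{McD}.

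For a set $G$ of tokens with arrival times, define $\tau(G)$ as we defined $\tau$, using only the tokens of $G$. Let $G_0$ consist of the tokens whose vertices are distinct and form a pair that occurs exactly once in $[0,t_2]$. Then $\tau\le\tau(G_0)$. Say that a set of tokens \emph{succeeds} if those of its tokens that arrive by time $\tau(G_0)$ contain a rainbow Hamilton cycle.

A \emph{single} is a uniform pair of distinct vertices with a random color and a uniform time in $[0,t_2]$. A \emph{twin} is a uniform pair that carries two tokens, with independent colors and times. Put $a=\lceil\log^3n\rceil$ and $b=\lceil\log n\rceil$. By the first moment method, \whp\ at most $a$ tokens lie outside $G_0$ and no pair occurs three times. Given this, $G_0$ and the number of repeated pairs, these pairs form a uniform set of pairs outside $G_0$. Also, $a$ independent uniform pairs are \whp\ distinct and outside $G_0$. So \eqref{eq:goal} implies that $G_0$ together with $a$ independent twins succeeds \whp.

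Replace the twins one at a time, each by $b$ independent singles. At a given replacement, condition on $G_0$ and all the other tokens, and suppose that they do not already succeed. Let $x$ be the probability that adding one single brings success. The twin brings success with probability at most $\min\{2x,1\}$. The $b$ singles do so with probability at least
\[
1-(1-x)^b\ge(1-2^{-b})\min\{2x,1\},
\]
where we used concavity on $[0,1/2]$. The total loss is at most $a2^{-b}=o(1)$. Hence the union $G_1$ of $G_0$ and $ab$ independent singles succeeds \whp.

Let $S$ be the set of essential objects that lie in fewer than two tokens of $G_0$ at time $t_1$. Each of them is tiny or lies in a token outside $G_0$, so \eqref{eq:tiny} gives $|S|\le n^{0.6}$ \whp. Therefore \whp\ the singles avoid $S$. In that case $\tau(G_1)=\tau(G_0)$, and a vertex that is isolated in $G_0$ at time $t_1$ is also isolated in $G_1$ at that time. So \whp\ $G_1$ has a rainbow Hamilton cycle as soon as it has minimum degree two and $n$ distinct original colors.

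Finally, \whp\ $G_1$ has no repeated pair. Given this and the size of $G_1$, its tokens in order of arrival, with their original colors, are distributed as an initial segment of the colored process. This completes the proof of Theorem~\ref{thm2} for $k=2$.\qed

\end{document}
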